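\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\advance\textwidth by 1.3in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\ba}{\mathbf A}
\newcommand{\bi}{\mathbf I}
\newcommand{\bok}{\mathbf k}
\newcommand{\boz}{\mathbf z}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Gaff}{\widehat{\mathfrak g}}
\newcommand{\CG}{\mathfrak{Cg}}
\newcommand{\CN}{\mathfrak{Cn}}
\newcommand{\CH}{\mathfrak{Ch}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

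\title{Hyperspecial Weyl modules and unitary branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Chari, Ion and Kus that the local Weyl modules for the hyperspecial current algebra of type $A_{2n}^{(2)}$ have dimension $\prod_i\binom{2n+1}{i}^{\lambda(\alpha_i^\vee)}$, and that the global Weyl modules are free. We realize the current algebra as the last term of a chain of special unitary Lie algebras over $\bc[t]$ and bound the branching multiplicities by Zhelobenko's method. The dimension formula then comes from Pascal's rule. The identification with level one Demazure modules follows from it by the Demazure character formula.
\end{abstract}

\maketitle

\section{Introduction}

Weyl modules, introduced by Chari and Pressley \cite{CP}, are the universal integrable highest weight modules of a current algebra. The global Weyl module $W(\lambda)$ carries a commuting action of a commutative algebra $\ba_\lambda$, and its fibres $W(\lambda,\bi)$ at the maximal ideals of $\ba_\lambda$ are the local Weyl modules. A generic fibre maps onto a tensor product of evaluation modules, so it is easy to bound from below. The difficulty is to bound from above the graded fibre $W(\lambda,\bi_{\lambda,0})$, which is given only by generators and relations. This was done in \cite{CP,CL,FL07,N} for untwisted current algebras and in \cite{FK} for most twisted ones.

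The hyperspecial current algebra $\CG$ of type $A_{2n}^{(2)}$, whose component of degree zero is $\lie g=\lie{sp}_{2n}$, was treated by Chari, Ion and Kus \cite{CIK}. Their main results are the four theorems below, the central one being Theorem \ref{dimension}. In all of them $n\geq1$ and $\lambda$ is any dominant integral weight of $\lie g$. The definitions are recalled in Section \ref{prelim}.

\begin{thm}\label{polynomial}
The graded algebra $\ba_\lambda$ is a polynomial ring on generators $P_{i,r}$ of degree $2r$, where $1\le i\le n$ and $1\le r\le\lambda(\alpha_i^\vee)$.
\end{thm}

\begin{thm}\label{demazure}
There is an isomorphism of graded $\CG$-modules from $W(\lambda,\bi_{\lambda,0})$ to the level one Demazure module $D(-\lambda)$.
\end{thm}

\begin{thm}\label{dimension}
Every maximal ideal $\bi$ of $\ba_\lambda$ satisfies
$$\dim W(\lambda,\bi)=\prod_{i=1}^n\binom{2n+1}{i}^{\lambda(\alpha_i^\vee)}.$$
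\end{thm}

\begin{thm}\label{free}
The $\ba_\lambda$-module $W(\lambda)$ is free, and its rank is the number in Theorem \ref{dimension}.
\end{thm}

In \cite{CIK} the upper bound is obtained by proving Theorem \ref{demazure} first. That proof uses Mathieu's presentation of Demazure modules \cite{M} to reduce to the types $A_1^{(1)}$ and $A_2^{(2)}$. The first case is taken from \cite{CL}, and the second is settled by an induction based on identities of Fisher-Vasta in the enveloping algebra. Theorem \ref{dimension} then requires the dimensions of Demazure modules \cite{FL06} and of the local Weyl modules for $\lie{sl}_{2n+1}$ \cite{CL}. A later approach, due to Feigin and Makedonskyi \cite{FM}, places $W(\lambda,\bi_{\lambda,0})$ in a family of generalized Weyl modules. These are decomposed along paths in a twisted quantum Bruhat graph, using computations in ranks one and two and the alcove path formula of Orr and Shimozono.

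The purpose of this paper is to prove the upper bound directly. We realize $\CG$ as the last term of a chain
$$0=\kk_1\subset\kk_2\subset\dots\subset\kk_{2n}\subset\kk_{2n+1}=\CG$$
of special unitary Lie algebras over $\bc[t]$, each of which is the stabilizer of a linear form in the next. In a highest weight module for $\kk_N$, a covector that is invariant under the lower triangular part of $\kk_{N-1}$ is determined by a polynomial function of $n$ power series. The Gauss decomposition of one small matrix for each simple root confines this function, in each variable separately, to a space whose dimension is bounded by counting Schur polynomials. This bounds the branching multiplicities by products of binomial coefficients, and Pascal's rule completes an induction on $N$ that starts from the zero Lie algebra.

For Theorems \ref{polynomial}, \ref{dimension} and \ref{free} we use only the loop realization of the affine Lie algebra, finite-dimensional Lie theory and the Jacobi--Trudi formula. No earlier theorem on Weyl modules or Demazure modules is needed, even for $\lie{sl}_2$, and the finite generation of $W(\lambda)$ needs no separate argument. Theorem \ref{demazure} becomes a corollary. Its proof is the only place where we quote a further result, the Demazure character formula. We do not consider the other twisted types, which are discussed in the last section of \cite{CIK}.

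Several of the ideas are not new. The closest earlier works are those of Chari and Loktev \cite{CL} on $\lie{sl}_{n+1}[t]$ and of Ravinder \cite{R} on $\lie{sp}_{2n}[t]$. They bound a local Weyl module by restricting it along a chain of subalgebras, using filtrations by ordered monomials, and they arrive at the same binomial multiplicities and the same use of Pascal's rule. The count in rank one goes back to \cite{CP}. Computing branching multiplicities with functions on a unipotent group is Zhelobenko's method for the classical groups \cite{Z}. Our Gauss decomposition is a group form of Garland's identities \cite{G}, and the character argument in Section \ref{secdem} is that of Fourier and Littelmann \cite{FL06}. Our contribution is the use of the unitary chain and the adaptation of Zhelobenko's method to currents, which removes the need to order or straighten monomials.

\section{Preliminaries}\label{prelim}

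\subsection{}
Vector spaces are complex, gradings are by $\bz$, and $V[r]$ is the component of degree $r$ of $V$. The enveloping algebra of $\lie a$ is $\bu(\lie a)$. Lemmas and propositions are cited by the number of their subsection.

Let $\Gaff$ be the affine Lie algebra of type $A_{2n}^{(2)}$, with standard Borel subalgebra $\widehat{\lie b}$ and null root $\delta$. We number the nodes as in \cite{K}, so that the nodes $1,\dots,n$ give a subalgebra $\lie g=\lie{sp}_{2n}$, with Cartan subalgebra $\lie h$. In terms of an orthonormal basis $\eps_1,\dots,\eps_n$ of $\lie h^*$, the simple roots are
$$\alpha_0=\tfrac12\delta-\eps_1,\qquad \alpha_i=\eps_i-\eps_{i+1}\quad(1\le i<n),\qquad\alpha_n=2\eps_n.$$
The weight lattice of $\lie g$ is $P=\bigoplus_i\bz\eps_i$. We put $\omega_i=\eps_1+\dots+\eps_i$ for $0\le i\le n$, so that $\omega_0=0$. A dominant weight $\lambda$ is always written as
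$$\lambda=m_1\omega_1+\dots+m_n\omega_n,\qquad m_i=\lambda(\alpha_i^\vee).$$

Grade $\Gaff$ by the coefficient of $\alpha_0$. The hyperspecial current algebra is
$$\CG=\lie g\oplus\bigoplus_{r>0}\Gaff[r]=\CN^-\oplus\lie h\oplus\CH_+\oplus\CN^+.$$
Here $\CH_+=\bigoplus_{r>0}\Gaff_{r\delta}$ is abelian, and $\CN^+$ and $\CN^-$ are the sums of the $\lie h$-weight spaces of $\CG$ whose weights are lexicographically positive and negative, respectively.

\subsection{}
The global Weyl module $W(\lambda)$ is the $\CG$-module with one generator $w_\lambda$, of weight $\lambda$, and the relations
$$\CN^+w_\lambda=0,\qquad x_{-\alpha}^{\lambda(\alpha^\vee)+1}w_\lambda=0,$$
where $\alpha$ runs over the positive roots of $\lie g$ and $x_{-\alpha}\in\lie g$ is a root vector. We grade it by placing $w_\lambda$ in degree zero. The spaces $\bu(\lie g)w_\lambda$ and $\CG[r]$ are finite-dimensional, and therefore so is each $W(\lambda)[r]$.

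Let $\ba_\lambda$ be the quotient of $\bu(\CH_+)$ by the annihilator of $w_\lambda$. It acts on $W(\lambda)$ by $\CG$-endomorphisms, through $(uw_\lambda)a=uaw_\lambda$. The local Weyl module at a maximal ideal $\bi$ is $W(\lambda,\bi)=W(\lambda)/W(\lambda)\bi$. We write $\bi_{\lambda,0}$ for the ideal of elements of positive degree. Thus $W(\lambda,\bi_{\lambda,0})$ is the graded module defined by the further relation $\CH_+w_\lambda=0$.

\subsection{}\label{demdef}
Let $\widehat V$ be the irreducible $\Gaff$-module whose highest weight is the fundamental weight $\Lambda_0$. The affine Weyl group contains translations $t_\mu$, $\mu\in P$, and
\begin{equation}\label{translation}
t_\mu\Lambda_0=\Lambda_0+\mu-\tfrac12|\mu|^2\delta;
\end{equation}
see \cite[\S6.5]{K}. Let $v_\mu$ span the weight space of $\widehat V$ of this weight. For dominant $\lambda$ the level one Demazure module is $D(-\lambda)=\bu(\widehat{\lie b})v_{-\lambda}$. The vectors $v_{-\lambda}$ and $v_\lambda$ are the lowest and highest vectors of one irreducible $\lie g$-submodule, so $D(-\lambda)=\bu(\CG)v_\lambda$. As in \cite{CIK}, the grading is normalized so that $v_\lambda$ has degree zero.

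\section{A chain of unitary current algebras}\label{chain}

In this section and in Section \ref{branching}, $N$ is any positive integer, $n=\lfloor N/2\rfloor$ and $i'=N+1-i$.

\subsection{}
For a polynomial or series $f$ put $\bar f(t)=f(-t)$. Let $L_N=\bc[t]^N$, with standard basis $e_1,\dots,e_N$ and the skew-Hermitian form
$$\langle u,v\rangle=\sum_{i=1}^n(u_i\bar v_{i'}-u_{i'}\bar v_i)+2t\,u_{n+1}\bar v_{n+1},$$
where the last term is present only if $N$ is odd. Its Gram matrix $J$ is antidiagonal. Define
$$\kk_N=\{X\in\lie{sl}_N(\bc[t]):\langle Xu,v\rangle+\langle u,Xv\rangle=0\text{ for all }u,v\}.$$
If $N$ is odd and $X\in\kk_N$, then
\begin{equation}\label{middle}
Xe_{n+1}\in tL_N.
\end{equation}
Indeed, $\langle Xe_{n+1},e_j\rangle=-\langle e_{n+1},Xe_j\rangle$ is divisible by $t$ for $j\neq n+1$, and for $j=n+1$ the same equation says that the middle diagonal entry of $X$ is odd.

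Give $t$ degree $2$ and each $e_j$ degree $0$, except that $e_{n+1}$ has degree $1$ when $N$ is odd. The form is homogeneous, so $\kk_N$ is graded. By \eqref{middle} its degrees are non-negative, and $\kk_N[0]=\lie{sp}_{2n}$. We have
$$\kk_N=\kk_N^-\oplus\lie h_N\oplus\kk_N^0\oplus\kk_N^+,$$
where the summands consist of the strictly lower triangular matrices, the diagonal matrices of degree zero, the diagonal matrices of positive degree and the strictly upper triangular matrices. For weights of $\lie h_N$ we use the notation of Section \ref{prelim}, with $\eps_i$ the weight of $e_i$.

\subsection{}\label{realization}
For odd $N$ this is the algebra that we wish to study.

\begin{prop}
There is a graded isomorphism $\CG\cong\kk_{2n+1}$ that takes $\CN^\pm$, $\lie h$, $\CH_+$ to $\kk_{2n+1}^\pm$, $\lie h_{2n+1}$, $\kk_{2n+1}^0$.
\end{prop}

\begin{proof}
Let $N=2n+1$, and define $\widetilde\kk$ like $\kk_N$ but over $\bc[t,t^{-1}]$. Then $\kk_N$ is the part of $\widetilde\kk$ of non-negative degree. In the basis $e_1,\dots,e_{n+1},te_{n+2},\dots,te_N$ the Gram matrix is $tS$ with $S$ constant and symmetric, and $\widetilde\kk$ is given by $X(-t)=-S^{-1}X(t)^TS$. It is therefore the twisted loop algebra of $\lie{sl}_N$ for an involution with fixed subalgebra $\lie{so}_N$.

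By \cite[Theorem 8.3]{K} this algebra is $[\Gaff,\Gaff]$ modulo its center. The root vectors for $\alpha_0,\dots,\alpha_{n-1}$ are simple root vectors of $\lie{so}_N$, and the one for $\alpha_n$ is $t$ times a lowest weight vector in the complement of $\lie{so}_N$. Choose $-\eps_1,\eps_1-\eps_2,\dots,\eps_{n-1}-\eps_n$ as the simple roots of $\lie{so}_N$. In the original basis these root vectors are then multiples of
$$E_{n+1,1}+2tE_{N,n+1},\qquad E_{i,i+1}-E_{(i+1)',i'}\quad(1\le i<n),\qquad E_{n,n+2}.$$
The first has degree one and the others have degree zero. Hence the two gradings agree, as do the weights.
\end{proof}

\subsection{}\label{embedding}
Let $N\geq2$. Define a linear form $\ell$ on $L_N$ and a vector $a$ by
$$
\begin{aligned}
&\ell(u)=u_{n+1},&&a=e_{n+1},&&\text{if $N$ is odd},\\
&\ell(u)=tu_n+u_{n+1},&&a=e_n+te_{n+1},&&\text{if $N$ is even}.
\end{aligned}
$$
Then $\ker\ell=a^\perp$ and $\ell(a)\neq0$. We get an ordered basis of $\ker\ell$ from $e_1,\dots,e_N$ by deleting $e_{n+1}$ if $N$ is odd, and by replacing the pair $e_n,e_{n+1}$ with $b=e_n-te_{n+1}$ if $N$ is even. Since $\langle b,b\rangle=2t$, this basis identifies $\ker\ell$ isometrically with $L_{N-1}$.

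Extend each $X\in\kk_{N-1}$ by $Xa=0$. The extension preserves $L_N$: for even $N$ we have $Xe_n=Xb/2$ and $Xe_{n+1}=-Xb/2t$, and \eqref{middle} applies to $Xb$. In this way
\begin{equation}\label{stabilizer}
\kk_{N-1}=\{X\in\kk_N:\ell\circ X=0\},\qquad \kk_{N-1}\cap\kk_N^-\subset\kk_{N-1}^-.
\end{equation}
The inclusion holds because the flag of submodules spanned by $e_j,\dots,e_N$ cuts out the corresponding flag of $L_{N-1}$.

If $N$ is odd, then $\lie h_{N-1}=\lie h_N$ and the embedding is graded. If $N$ is even, then $\lie h_{N-1}=\ker\eps_n$, and the embedding becomes graded once we add $\mu_n$ to the degree of every vector of weight $\sum\mu_i\eps_i$, since $a$ and $b$ then have degree one. In both cases a finite-dimensional graded $\kk_N$-module may be regarded as a graded $\kk_{N-1}$-module.

\subsection{}
Let $G_N\subset SL_N(\bc[[t]])$ be the group of isometries of the form. An element of $G_N$ preserves the radical of the form modulo $t$, so it has no component of negative degree. Its component of degree zero lies in $Sp_{2n}(\bc)$, and when that component is $1$ the element has a logarithm. Hence
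$$G_N=Sp_{2n}(\bc)\ltimes\exp\Big(\prod_{r>0}\kk_N[r]\Big).$$
On a finite-dimensional graded $\kk_N$-module, the elements of positive degree act nilpotently and those of large degree act by zero. As $Sp_{2n}(\bc)$ is simply connected, the action integrates to $G_N$. When working with such a module we allow elements of $\kk_N$ to have entries in $\bc[[t]]$. With this convention $U_N=\exp\kk_N^-$ is the group of lower unitriangular matrices in $G_N$.

\subsection{}\label{gauss}
The following lemma is the source of all the relations that we use. For $1\le i\le n$ put $\tau_i=t$, except that $\tau_n=t^2$ when $N$ is even, and let $\cO_i=\bc[[\tau_i]]$. For odd $N$ put
$$h_{i,r}=t^rH_i+(-t)^rH_{N-i},\qquad H_j=E_{j,j}-E_{j+1,j+1}.$$
The $h_{i,r}$ with $1\le i\le n$ and $r\geq1$ form a basis of $\kk_N^0$.

\begin{lem}
Let $1\le i\le n$ and let $\phi$ be a unit of $\cO_i$. There are $y_c\in U_N$ and $h_c\in\exp\kk_N^0$, for $c\in\bc$, with the following properties.
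\begin{enumerate}
\item[(i)] The matrix $y_c$ fixes $e_j$ for $j\le n$, $j\neq i$, and modulo the span of $e_{n+2},\dots,e_N$ we have
$$y_ce_i\equiv e_i+\frac{c\phi}{1-c\tau_i}\,e_{i+1}.$$
\item[(ii)] If $N$ is odd, then $h_c=\exp\big(-\sum_{r\geq1}h_{i,r}c^r/r\big)$.
\item[(iii)] If $w$ is a vector of dominant weight $\lambda$ in a finite-dimensional graded $\kk_N$-module and $\kk_N^+w=0$, then $y_ch_cw$ is a polynomial in $c$ of degree at most $m_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $i<n$ or that $N$ is even. Embed $SL_2(\cO_i)$ in $G_N$ through its action on $e_i,e_{i+1}$, together with the conjugate contragredient action on $e_{i'},e_{(i+1)'}$ if $i<n$. This embedding respects upper and lower triangular matrices. Put
$$g_c=\begin{pmatrix}1&-\tau_i/\phi\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c\phi&1\end{pmatrix}
=\begin{pmatrix}1-c\tau_i&-\tau_i/\phi\\c\phi&1\end{pmatrix}.$$
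If $i=n$ and $N$ is odd, use instead the following product of two isometries of the span of $e_n,e_{n+1},e_{n+2}$:
$$g_c=\begin{pmatrix}1&-2t/\phi&-t/(\phi\bar\phi)\\0&1&1/\bar\phi\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1&0\\c\phi\bar\phi&0&1\end{pmatrix}
=\begin{pmatrix}1-ct&-2t/\phi&-t/(\phi\bar\phi)\\c\phi&1&1/\bar\phi\\c\phi\bar\phi&0&1\end{pmatrix}.$$
In both cases the leading principal minors are units, so $g_c=y_ch_cx_c$ with $y_c$ lower unitriangular, $h_c$ diagonal and $x_c$ upper unitriangular. The isometries are the fixed points of the automorphism $g\mapsto\bar J^{-1}(\bar g^T)^{-1}\bar J$, which preserves each of these three shapes. By uniqueness of the decomposition, all three factors lie in $G_N$. The first column of $g_c$ gives (i). The minors give
$$h_c=\diag\Big(1-c\tau_i,\frac1{1-c\tau_i}\Big),\qquad\text{respectively}\qquad h_c=\diag\Big(1-ct,\frac{1+ct}{1-ct},\frac1{1+ct}\Big),$$
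so $h_c\in\exp\kk_N^0$ and (ii) holds.

For (iii), note that $y_ch_cw=g_cw$, because $x_c$ fixes $w$. By construction $g_c=x\exp(cY)$, where $x$ and $Y$ do not depend on $c$ and $Y$ has weight $-\alpha_i$. The weight $\lambda-(m_i+1)\alpha_i$ is conjugate under the Weyl group to $\lambda+\alpha_i$, which is not a weight of $\bu(\kk_N)w$. Hence $Y^{m_i+1}w=0$.
\end{proof}

\section{The algebra \texorpdfstring{$\ba_\lambda$}{A-lambda}}

In this section $N=2n+1$, and we identify $\CG$ with $\kk_N$.

\subsection{}\label{generic}
Define $P_{i,r}\in\bu(\CH_+)$, of degree $2r$, by
$$\sum_{r\geq0}P_{i,r}c^r=\exp\Big(-\sum_{r\geq1}h_{i,r}\frac{c^r}{r}\Big).$$
These elements generate $\bu(\CH_+)$. Call a family $\boz=(z_{i,s})$ of complex numbers, indexed by $1\le i\le n$ and $1\le s\le m_i$, \emph{generic} if its members are non-zero and have distinct squares.

\begin{lem}
For generic $\boz$ there is a homomorphism $\ba_\lambda\to\bc$ that sends $\sum_rP_{i,r}c^r$ to $\prod_s(1-z_{i,s}c)$ for each $i$. Its kernel $\bi_\boz$ satisfies $\dim W(\lambda,\bi_\boz)\geq\prod_i\binom Ni^{m_i}$.
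\end{lem}

\begin{proof}
We first check that evaluation at the points $z_{i,s}$ maps $\kk_N$ onto $\bigoplus_{i,s}\lie{sl}_N$. By interpolation, choose $Y\in\lie{sl}_N(\bc[t])$ that takes prescribed values at the $z_{i,s}$ and vanishes at $0$ and at the $-z_{i,s}$. Its adjoint $Y^\dagger=\bar J^{-1}\bar Y^T\bar J$ is polynomial, has trace zero and vanishes at the $z_{i,s}$. So $Y-Y^\dagger$ lies in $\kk_N$ and takes the prescribed values.

It follows that evaluation makes $T=\bigotimes_{i,s}\bigwedge^i\bc^N$ an irreducible $\kk_N$-module. The vector $\bigotimes_{i,s}e_1\wedge\dots\wedge e_i$ satisfies the relations of $w_\lambda$, and $h_{i,r}$ multiplies it by $\sum_sz_{i,s}^r$. This gives the homomorphism and shows that $T$ is a quotient of $W(\lambda,\bi_\boz)$.
\end{proof}

\subsection{}
We now prove Theorem \ref{polynomial}. Let $r>m_i$, and apply Lemma \ref{gauss} to the image $w$ of $w_\lambda$ in $W(\lambda)/\bigoplus_{s>2r}W(\lambda)[s]$. The component of weight $\lambda$ of $y_ch_cw$ is $h_cw=\sum_jc^jP_{i,j}w$, and it has degree at most $m_i$ in $c$. Hence $P_{i,r}w_\lambda=0$. Thus $\ba_\lambda$ is generated by the $P_{i,r}$ with $1\le r\le m_i$.

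The values of these generators at $\bi_\boz$ are, up to sign, the elementary symmetric functions of $z_{i,1},\dots,z_{i,m_i}$. As $\boz$ runs over the generic families, they fill a Zariski dense subset of $\bc^{m_1+\dots+m_n}$. The generators are therefore algebraically independent, which proves the theorem. The same density shows that
\begin{equation}\label{dense}
\bigcap_{\boz\text{ generic}}\bi_\boz=0.
\end{equation}

\section{Restriction from \texorpdfstring{$\kk_N$ to $\kk_{N-1}$}{k(N) to k(N-1)}}\label{branching}

\subsection{}
Let $N\geq 1$ be arbitrary again. Call a non-zero homogeneous weight vector in a graded $\kk_N$-module \emph{primitive} if it is killed by $\kk_N^0\oplus\kk_N^+$. For a dominant weight $\lambda$ of $\lie h_N$ put
$$d_N(\lambda)=\prod_{i=1}^n\binom Ni^{m_i}.$$
This section is devoted to the following upper bound.

\begin{thm}\label{bound}
If a finite-dimensional graded $\kk_N$-module $M$ is generated by a primitive vector $w$ of weight $\lambda$, then $\dim M\le d_N(\lambda)$.
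\end{thm}

\subsection{}\label{schur}
By a polynomial function on $\bc[[\tau]]$ we mean a polynomial in finitely many Taylor coefficients. Let $\cF_m$ be the space of polynomial functions $F$ such that, for every $\psi\in\bc[[\tau]]$, the polynomial
$$c\longmapsto F\Big(\frac{c\psi}{1-c\tau}\Big)$$
has degree at most $m$. Rescaling $\psi$ shows that $\cF_m=\bigoplus_k\cF_m^k$, where $\cF_m^k$ consists of the functions in $\cF_m$ that are homogeneous of degree $k$.

\begin{lem}
We have $\dim\cF_m^k\le\binom mk$. In particular $\cF_m^k=0$ for $k>m$.
\end{lem}

\begin{proof}
We may assume $k\geq1$. The symmetric polynomials in $x_1,\dots,x_k$ form the $k$-th symmetric power of $\bc[\tau]$, and they are spanned by the products $\psi(x_1)\cdots\psi(x_k)$ with $\psi\in\bc[\tau]$. Any $F\in\cF_m^k$ can be written as $F(\psi)=\widetilde F(\psi(x_1)\cdots\psi(x_k))$, where $\widetilde F$ is a linear form on symmetric polynomials that vanishes in large degrees. Write $s_\nu$ for the Schur polynomials, so that $\prod_p(1-cx_p)^{-1}=\sum_{j\geq0}s_{(j)}c^j$. Then
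$$F\Big(\frac{c\psi}{1-c\tau}\Big)=\sum_{j\geq0}c^{k+j}\,\widetilde F\big(s_{(j)}\,\psi(x_1)\cdots\psi(x_k)\big).$$
Hence $\widetilde F$ vanishes on the ideal generated by the $s_{(j)}$ with $j>m-k$. If $\nu_1>m-k$, this ideal contains the first row of the Jacobi--Trudi determinant $s_\nu=\det(s_{(\nu_p-p+q)})_{1\le p,q\le k}$, and so it contains $s_\nu$. The $s_\nu$ with at most $k$ rows form a basis of the symmetric polynomials \cite[I.3]{Mac}, and exactly $\binom mk$ of them have $\nu_1\le m-k$.
\end{proof}

\subsection{}\label{multiplicity}
Let $N\geq2$. For a $\kk_{N-1}$-module $E$ put $\overline E=E/\kk_{N-1}^-E$. For $\bok=(k_1,\dots,k_n)$ with $0\le k_i\le m_i$, let $\lambda^\bok$ be the restriction to $\lie h_{N-1}$ of
\begin{equation}\label{lambdak}
\lambda-\sum_{i=1}^nk_i\eps_i=\sum_{i=1}^n\big((m_i-k_i)\omega_i+k_i\omega_{i-1}\big).
\end{equation}

\begin{prop}
Let $M$ be as in Theorem \ref{bound}. For every weight $\mu$ of $\lie h_{N-1}$,
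$$\dim\overline M_\mu\le\sum_{\bok:\ \lambda^\bok=\mu}\ \prod_{i=1}^n\binom{m_i}{k_i}.$$
\end{prop}

\begin{proof}
Let $\eta$ be a linear form on $\overline M_\mu$. We regard it as a form on $M$ that vanishes on $\kk_{N-1}^-M$ and on the other weight spaces of $\lie h_{N-1}$. Since $M=\bu(\kk_N^-)w$, the vectors $gw$ with $g\in U_N$ span $M$. So $\eta$ is determined by the function $g\mapsto\eta(gw)$ on $U_N$.

We first write this function in terms of $n$ power series. For $g\in U_N$ and $1\le i\le n$ put
$$\xi_i(g)=\ell(ge_i-e_i).$$
Then $\xi_i(g)\in\cO_i$; when $N$ is even and $i=n$, this is the equation $\langle ge_n,ge_n\rangle=0$. As $\ell(ge_j)=\ell(e_j)$ for $j>n$, the $n$-tuple $\xi(g)$ determines $\ell\circ g$. If $\xi(g_1)=\xi(g_2)$, it follows from \eqref{stabilizer} that $\log(g_1g_2^{-1})\in\kk_{N-1}^-$, and hence that $\eta(g_1w)=\eta(g_2w)$.

For $f\in\cO_i$ define $Y_i(f)\in\kk_N^-$ by
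$$Y_i(f)=fE_{n+1,i}+\begin{cases}2t\bar fE_{i',n+1}&\text{if $N$ is odd},\\ \bar fE_{i',n}&\text{if $N$ is even and $i<n$},\\0&\text{if $N$ is even and $i=n$}.\end{cases}$$
For $\xi\in\cO_1\times\dots\times\cO_n$ put $Y=\sum_iY_i(\xi_i)$ and $g_\xi=\exp Y$. We have $\ell(Ye_i)=\xi_i$ and $\ell\circ Y^2=0$, so $\xi(g_\xi)=\xi$. Therefore
\begin{equation}\label{function}
\eta(gw)=F(\xi(g))\quad\text{for all }g\in U_N,\qquad\text{where }F(\xi)=\eta(g_\xi w).
\end{equation}
The function $F$ is polynomial, and the linear map $\eta\mapsto F$ is injective. The $\lie h_{N-1}$-weight of $Y_i(f)$ is the restriction of $-\eps_i$. So $F$ has a component of multidegree $\bok$ in $\xi_1,\dots,\xi_n$ only if $\lambda-\sum k_i\eps_i$ restricts to $\mu$.

We claim that, as a function of $\xi_i$ with the other variables fixed, $F$ lies in $\cF_{m_i}$. Fix $\xi$ with $\xi_i=0$, and put $u=\ell(g_\xi e_{i+1})$. If $i=n$, then $u=1$. If $i<n$, then $u\equiv\xi_{i+1}$ modulo $t$, and we assume for the moment that $\xi_{i+1}(0)\neq0$. In both cases $u$ is a unit of $\cO_i$. Given a unit $\psi\in\cO_i$, take $y_c$ and $h_c$ from Lemma \ref{gauss} with $\phi=\psi/u$. By part (i) of that lemma, $\xi(g_\xi y_c)$ is obtained from $\xi$ by putting $c\psi/(1-c\tau_i)$ in the $i$-th place. Also $h_cw=w$, since $w$ is primitive. By \eqref{function},
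$$F\Big(\xi_1,\dots,\xi_{i-1},\frac{c\psi}{1-c\tau_i},\xi_{i+1},\dots,\xi_n\Big)=\eta(g_\xi y_ch_cw),$$
and by part (iii) this has degree at most $m_i$ in $c$. On the left, the coefficient of each power of $c$ is a polynomial in the Taylor coefficients of $\psi$ and of the $\xi_j$. The bound on the degree therefore persists without the assumptions $\psi(0)\neq0$ and $\xi_{i+1}(0)\neq0$. This proves the claim.

Consequently $F\in\cF_{m_1}\otimes\dots\otimes\cF_{m_n}$. More precisely, $F$ lies in the sum of the spaces $\cF_{m_1}^{k_1}\otimes\dots\otimes\cF_{m_n}^{k_n}$ with $\lambda^\bok=\mu$, and Lemma \ref{schur} gives the result.
\end{proof}

\subsection{}
We prove Theorem \ref{bound} by induction on $N$. For $N=1$ we have $\kk_1=0$ and $\dim M=1$. Let $N\geq2$. We show first that every finite-dimensional graded $\kk_{N-1}$-module $E$ satisfies
\begin{equation}\label{peel}
\dim E\le\sum_{\mu\text{ dominant}}d_{N-1}(\mu)\dim\overline E_\mu.
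\end{equation}
If $E\neq0$, let $\mu$ be its lexicographically largest weight, and let $v\in E_\mu$ be a non-zero homogeneous vector of the largest possible degree. Then $\mu$ is dominant, $v$ is primitive and $v\notin\kk_{N-1}^-E$. By the theorem for $N-1$, the submodule $E'=\bu(\kk_{N-1}^-)v$ has dimension at most $d_{N-1}(\mu)$. Its image in $\overline E$ is the line spanned by the class of $v$. Passing from $E$ to $E/E'$ thus lowers the right side of \eqref{peel} by exactly $d_{N-1}(\mu)$, and the left side by at most that amount. So \eqref{peel} follows by induction on $\dim E$.

The function $d_{N-1}$ takes sums of dominant weights to products. Its value on the restriction of $\omega_i$ is $\binom{N-1}{i}$ for all $0\le i\le n$. This includes the case $N=2n$, $i=n$, where $\omega_n$ restricts to $\omega_{n-1}$ and $\binom{2n-1}{n-1}=\binom{2n-1}{n}$. Now apply \eqref{peel} to $M$, as Section \ref{embedding} allows. Proposition \ref{multiplicity} and \eqref{lambdak} give
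\begin{align*}
\dim M&\le\sum_{\bok}\prod_{i=1}^n\binom{m_i}{k_i}\binom{N-1}{i}^{m_i-k_i}\binom{N-1}{i-1}^{k_i}\\
&=\prod_{i=1}^n\left(\binom{N-1}{i}+\binom{N-1}{i-1}\right)^{m_i}=d_N(\lambda).
\end{align*}
This proves Theorem \ref{bound}.

\section{Global and local Weyl modules}

\subsection{}
Let $N=2n+1$ and $d=d_{2n+1}(\lambda)$. For each $r\geq0$, the quotient of $W(\lambda,\bi_{\lambda,0})$ by its components of degree greater than $r$ is finite-dimensional and is generated by a primitive vector of weight $\lambda$. By Theorem \ref{bound} it has dimension at most $d$. Since $r$ is arbitrary,
\begin{equation}\label{upper}
\dim W(\lambda,\bi_{\lambda,0})\le d.
\end{equation}

\subsection{}
We can now prove Theorems \ref{dimension} and \ref{free}. The grading of $W(\lambda)$ is bounded below. By the graded Nakayama lemma, homogeneous lifts of a homogeneous basis of $W(\lambda,\bi_{\lambda,0})$ generate $W(\lambda)$ over $\ba_\lambda$. So \eqref{upper} gives a surjection of $\ba_\lambda$-modules
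$$\pi:\ba_\lambda^d\longrightarrow W(\lambda).$$
For generic $\boz$ it induces a surjection $\bc^d\to W(\lambda,\bi_\boz)$, which is injective by Lemma \ref{generic}. Hence the coordinates of any element of $\ker\pi$ lie in every $\bi_\boz$, and they vanish by \eqref{dense}. Thus $\pi$ is an isomorphism, which is Theorem \ref{free}. For any maximal ideal $\bi$ we have $\ba_\lambda/\bi=\bc$ by Theorem \ref{polynomial}, and reducing $\pi$ modulo $\bi$ gives Theorem \ref{dimension}.

\section{Local Weyl modules and Demazure modules}\label{secdem}

\subsection{}\label{onto}
It remains to deduce Theorem \ref{demazure}. We begin by constructing the map.

\begin{lem}
There is a graded surjection $W(\lambda,\bi_{\lambda,0})\to D(-\lambda)$ that sends the generator to $v_\lambda$.
\end{lem}

\begin{proof}
Let $x\in\CN^+\oplus\CH_+$ have $\lie h$-weight $\beta$ and degree $r$. By \eqref{translation}, the weight of $xv_\lambda$ is $t_{\lambda+\beta}(\Lambda_0+\frac s2\delta)$, where $s=r+|\lambda+\beta|^2-|\lambda|^2$. Since $(\lambda,\beta)\geq0$ and $\beta$ and $r$ are not both zero, we have $s>0$. So this is not a weight of $\widehat V$, and $xv_\lambda=0$. The remaining relations hold because $\widehat V$ is integrable.
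\end{proof}

\subsection{}\label{lower}
For $0\le i\le n$ let $\Delta_i(f)=(f-e^{-\alpha_i}s_if)/(1-e^{-\alpha_i})$, where $s_i$ is the simple reflection. The Demazure character formula \cite[\S8.2]{Ku} states that, for any reduced expression $\sigma=s_{i_1}\cdots s_{i_p}$ in the affine Weyl group, the character of $\bu(\widehat{\lie b})\widehat V_{\sigma\Lambda_0}$ is $\Delta_{i_1}\cdots\Delta_{i_p}(e^{\Lambda_0})$. The next lemma is contained in \cite{FL06}. We include its short derivation from the character formula.

\begin{lem}
We have $\dim D(-\lambda)\geq d_{2n+1}(\lambda)$.
\end{lem}

\begin{proof}
Take weights modulo $\bc\delta$. The character of $D(-\lambda)$ is then $e^{\Lambda_0}\chi_\lambda$, where $\chi_\lambda$ is its character as a $\lie g$-module. Modulo $\bc\delta$, the reflection $s_0$ acts on $P$ as the reflection in $\eps_1$. So $\chi_\lambda$ is fixed by $s_0,\dots,s_n$, and multiplication by it commutes with every $\Delta_i$. For dominant $\lambda$ and $\mu$ the lengths of $t_{-\lambda}$ and $t_{-\mu}$ add. If $t_{-\lambda}=s_{i_1}\cdots s_{i_p}$ is reduced, we obtain
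$$e^{\Lambda_0}\chi_{\lambda+\mu}=\Delta_{i_1}\cdots\Delta_{i_p}(e^{\Lambda_0}\chi_\mu)=e^{\Lambda_0}\chi_\lambda\chi_\mu.$$
It is therefore enough to treat $\lambda=\omega_i$.

For $1\le j\le n$, the positive real root $\gamma=\frac12\delta-\eps_j$ satisfies $(t_{\omega_j}\Lambda_0)(\gamma^\vee)=-1$ and $t_{\omega_j}\Lambda_0+\gamma=t_{\omega_{j-1}}\Lambda_0$. Its root vector thus sends $v_{\omega_j}$ to a non-zero multiple of $v_{\omega_{j-1}}$. It follows that $D(-\omega_i)$ contains the irreducible $\lie{sp}_{2n}$-modules of highest weights $\omega_i,\dots,\omega_1,0$, and so
\[\dim D(-\omega_i)\geq\sum_{j=0}^i\left(\binom{2n}{j}-\binom{2n}{j-2}\right)=\binom{2n}{i}+\binom{2n}{i-1}=\binom{2n+1}{i}.\qedhere\]
\end{proof}

\subsection{}
By \eqref{upper} and Lemma \ref{lower}, the surjection in Lemma \ref{onto} is an isomorphism. This proves Theorem \ref{demazure}.

\end{document}
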